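\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsthm,amsfonts,amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\d{\delta}
\def\s{\sigma}
\def\e{\epsilon}
\newcommand{\CA}{\mathcal A}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\uth}{\underline\theta}

\begin{document}

\title{Parabolic Deligne--Lusztig varieties of extremal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a rational Levi subgroup of a reductive group over a finite field. Each parabolic subgroup $P$ with Levi factor $L$ defines a Deligne--Lusztig variety $Y_P$. We prove that $Y_P$ is affine whenever its dimension is the smallest or the largest possible for the given $L$, with no condition on the field. This extends the Orlik--Rapoport conjecture from maximal tori to all Levi subgroups. We also show that the integral cohomology complex of $Y_P$ is the same for all $P$ of smallest dimension, and likewise for all $P$ of largest dimension. The proofs rest on a Geck--Pfeiffer theorem for arbitrary real hyperplane arrangements.
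\end{abstract}

\maketitle

\section*{Introduction}

\subsection{The affineness problem}
Let $G$ be a connected reductive group over $\overline{\mathbb F}_p$ and $F$ an endomorphism of $G$, some power of which is a Frobenius map. Deligne and Lusztig \cite{DL} attached a variety $X(w)$ to each element $w$ of the Weyl group. They proved that it is affine when the field of definition is large enough, and left the case of small fields open. Haastert \cite{Ha} showed that $X(w)$ is always quasi-affine.

Orlik and Rapoport \cite{OR} conjectured that $X(w)$ is affine over every field if $w$ has minimal length in its twisted conjugacy class, and proved this for split classical groups. The conjecture was proved by He \cite{He08}, and again by Bonnaf\'e and Rouquier \cite{BR}.

\subsection{Levi subgroups}
Lusztig induction requires more general varieties. Let $L$ be an $F$-stable Levi subgroup and $\CP(L)$ the finite set of parabolic subgroups with Levi factor $L$. For $P\in\CP(L)$ with unipotent radical $U_P$, set
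\[
Y_P=Y_P^G=\{gU_P\in G/U_P;\ g^{-1}F(g)\in U_P\,F(U_P)\}.
\]
This is a smooth variety of pure dimension $\dim U_P/(U_P\cap F(U_P))$. The group $G^F$ acts on the left and $L^F$ acts on the right. We call $P$ \emph{minimizing} (resp.\ \emph{maximizing}) if $\dim Y_P$ is minimal (resp.\ maximal) over $\CP(L)$. We call $L$ \emph{elliptic} if it lies in no proper $F$-stable parabolic subgroup.

The Orlik--Rapoport conjecture says that $Y_P$ is affine if $L$ is a torus and $P$ is minimizing. We remove the assumption on $L$. Theorems \ref{thm:affine} and \ref{thm:indep} give the following.

(a) {\it If $P$ is minimizing or maximizing, then $Y_P$ is affine.}

(b) {\it Let $P,P'\in\CP(L)$ be both minimizing or both maximizing, and let $\ell\neq p$. Then $R\Gamma_c(Y_P,\BZ_\ell)\cong R\Gamma_c(Y_{P'},\BZ_\ell)$ in the derived category of $(G^F,L^F)$-bimodules. If $L$ is elliptic, the two varieties are related by equivariant universal homeomorphisms, and $G^F$ acts freely on them.}

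The case of tori does not imply (a); see Example \ref{eg:sp}. Statement (b) extends to all $L$ the theorem of Dipper--Du \cite{DD} and Howlett--Lehrer \cite{HL} that Harish-Chandra induction is independent of the parabolic subgroup, and its proof uses that theorem. We do not settle the affineness problem for parabolic subgroups of intermediate dimension.

\subsection{Hyperplane arrangements}
The proofs in \cite{He08,BR} use the theory of minimal length elements, due to Geck--Pfeiffer \cite{GP} and Geck--Kim--Pfeiffer \cite{GKP}. For general $L$, the set $\CP(L)$ is the set of chambers of an arrangement that need not be a reflection arrangement. In Theorem \ref{thm:arr} we prove the required statements for any finite real arrangement with an automorphism $\s$ of finite order.

We follow the geometric approach of He and Nie \cite{HN12} to finite Coxeter groups, which replaces elements by chambers and moves a chamber towards the eigenspaces of $\s$. The adapted chambers of \S\ref{sec:adapted} and their length formula are modelled on theirs. In place of their gradient flow, we iterate the maps $2+\s$ and $2+\s^{-1}$. Each step is then a shift in the sense of Brou\'e and Michel \cite{BM}, so no analysis of wall crossings is needed. Running the iteration backwards treats the maximal case.

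The geometric tools are known. Shift morphisms for parabolic Deligne--Lusztig varieties were studied by Digne and Michel \cite{DM}, and Proposition \ref{prop:one} is the argument of \cite{BR} in the parabolic setting. Braid-theoretic results on other special elements of Weyl groups, including those of maximal length, were obtained by Malten \cite{Ma}. The new point here is that \emph{every} minimizing or maximizing parabolic subgroup, for \emph{every} $L$, can be shifted to one to which these tools apply.

\subsection{Applications}
In \S\ref{sec:app} we deduce a minimal length theorem for elements normalizing a parabolic subgroup of a finite or affine Coxeter group. We also obtain a family of affine varieties $X(w)$ for which $w$ need not have minimal or maximal length in its conjugacy class.

\section{Cyclic shifts of chambers}

\subsection{The length of a chamber}\label{sec:length}
Let $V$ be a Euclidean space and $\CA$ a finite set of linear hyperplanes in $V$. Let $\s$ be an orthogonal transformation of finite order that preserves $\CA$, and $m\colon\CA\to\BR_{>0}$ a $\s$-invariant function. For $\CA'\subset\CA$, put $m(\CA')=\sum_{H\in\CA'}m(H)$.

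For chambers $C,C'$, let $d(C,C')$ be the sum of $m(H)$ over the hyperplanes separating them. This is a $\s$-invariant metric. We write $C'\in[C,C'']$ if no hyperplane separates $C'$ from both $C$ and $C''$. This is equivalent to $d(C,C'')=d(C,C')+d(C',C'')$. It holds whenever $C'$ contains a nonnegative linear combination of a point of $C$ and a point of $C''$.

The \emph{length} of $C$ is $l(C)=d(C,\s C)=d(C,\s^{-1}C)$. We write
\begin{align*}
C\to C' &\quad\text{if } C'\in[C,\s C]\text{ or }C'\in[C,\s^{-1}C];\\
C\rightsquigarrow C' &\quad\text{if } C'\in[C,\s C]\text{ and }\s C\in[C',\s C'].
\end{align*}
Let $\approx$ be the equivalence relation generated by $\rightsquigarrow$. Its classes are the \emph{cyclic shift classes}.

\begin{lemma}\label{lem:step}
If $C\to C'$, then $l(C')\le l(C)$. If equality holds, then $C\approx C'$.
\end{lemma}

\begin{proof}
Let $C'\in[C,\s^\e C]$ with $\e=\pm1$. Then
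\[
l(C')\le d(C',\s^\e C)+d(\s^\e C,\s^\e C')=d(C',\s^\e C)+d(C,C')=l(C).
\]
Equality means that $\s^\e C\in[C',\s^\e C']$. For $\e=1$ this gives $C\rightsquigarrow C'$. For $\e=-1$, applying $\s$ to the two relations gives $\s C'\in[C,\s C]$ and $C\in[C',\s C']$. Hence $C'\rightsquigarrow C$.
\end{proof}

The same computation shows that $l$ is constant on cyclic shift classes.

\subsection{Adapted chambers}\label{sec:adapted}
For $\theta\in[0,\pi]$, let $V_\theta$ be the kernel of $\s+\s^{-1}-2\cos\theta$. Then $V=\bigoplus_\theta V_\theta$. The map $\s$ acts by $1$ on $V_0$ and by $-1$ on $V_\pi$. For $0<\theta<\pi$, we give $V_\theta$ the complex structure in which $\s$ is multiplication by $e^{i\theta}$. A vector of $V_\theta$ is \emph{regular} if every $H\in\CA$ containing it contains $V_\theta$. The set of regular vectors is open and dense in $V_\theta$, and is stable under $\s$ and $-1$.

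Let $\uth=(\theta_1,\dots,\theta_r)$ be an ordering of the angles $\theta$ with $V_\theta\ne0$. Let $\CA_j$ be the set of $H\in\CA$ that contain $V_{\theta_1},\dots,V_{\theta_{j-1}}$ but not $V_{\theta_j}$. Then $\CA=\bigsqcup_j\CA_j$ and each $\CA_j$ is $\s$-stable. Set
\[
l(\uth)=\sum_{j=1}^r\frac{\theta_j}{\pi}\,m(\CA_j).
\]
We denote the increasing ordering by $\uth^\uparrow$ and the decreasing ordering by $\uth^\downarrow$.

Given regular vectors $v_j\in V_{\theta_j}$, let $C(v_1,\dots,v_r)$ be the chamber that contains $v_1+tv_2+\dots+t^{r-1}v_r$ for all small $t>0$. We say that this chamber is \emph{adapted} to $\uth$. It is characterized as follows.

(a) {\it For each $H\in\CA_j$, the chamber $C(v_1,\dots,v_r)$ lies on the same side of $H$ as $v_j$.}

In particular, $\s C(v_1,\dots,v_r)=C(\s v_1,\dots,\s v_r)$.

\begin{lemma}\label{lem:length}
A chamber $C$ adapted to $\uth$ has length $l(\uth)$.
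\end{lemma}

\begin{proof}
Let $C=C(v_1,\dots,v_r)$, let $N$ be the order of $\s$, and let $H\in\CA_j$. We claim that $H$ separates $\s^kv_j$ from $\s^{k+1}v_j$ for exactly $N\theta_j/\pi$ values of $k\in\{0,\dots,N-1\}$. This is clear if $\theta_j$ is $0$ or $\pi$.

Otherwise, $H$ meets the circle $\{e^{it}v_j\}$ in two antipodal points. The $N$ arcs from $\s^kv_j$ to $\s^{k+1}v_j$ together wind $N\theta_j/2\pi$ times around this circle. Each arc has angle less than $\pi$ and has its endpoints off $H$. The claim follows.

By (a), we get $N\,l(C)=\sum_{k=0}^{N-1}d(\s^kC,\s^{k+1}C)=N\,l(\uth)$.
\end{proof}

\begin{proposition}\label{prop:connect}
Let $C(v_1,\dots,v_r)$ and $C(v'_1,\dots,v'_r)$ be adapted to the same ordering. Suppose that $v_j=v'_j$ whenever $\theta_j=0$. Then the two chambers lie in the same cyclic shift class.
\end{proposition}

\begin{proof}
We change one vector at a time. Fix $j$ with $\theta=\theta_j>0$, fix the other vectors, and write $C(v)$ for the adapted chamber whose $j$-th vector is $v$. The chambers $C(v)$ and $C(v')$ are separated only by hyperplanes of $\CA_j$, and so are their images under $\s$. Thus $C(v)\rightsquigarrow C(v')$ as soon as no $H\in\CA_j$ separates $v'$ from both $v$ and $\s v$, or separates $\s v$ from both $v'$ and $\s v'$.

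If $\theta=\pi$, this condition always holds, because $\s v=-v$ and $\s v'=-v'$.

Let $0<\theta<\pi$. The condition holds if $v'=e^{it}v$ with $0\le t\le\theta$. Indeed, $v'$ then lies in the convex cone spanned by $v$ and $\s v$, and $\s v$ lies in the convex cone spanned by $v'$ and $\s v'$.

Let $V_\theta^\circ$ be the set of $v\in V_\theta$ such that $\mathbb Cv$ is contained in no $H\in\CA$ with $H\not\supset V_\theta$. It contains the regular vectors. It is the complement of finitely many complex hyperplanes, so it is connected. For $v\in V_\theta^\circ$, all but finitely many points of the circle $\{e^{it}v\}$ are regular. By the preceding paragraph, their chambers lie in one cyclic shift class $c(v)$. If $e^{it}v$ is regular, then $C(e^{it}v')=C(e^{it}v)$ for all $v'$ near $v$. Hence $c$ is locally constant on $V_\theta^\circ$, and therefore constant.
\end{proof}

\subsection{Chambers of extremal length}
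We say that $\s$ is \emph{elliptic} if every $H\in\CA$ contains $V_0$.

\begin{theorem}\label{thm:arr}
Let $C$ be a chamber.

(1) There is a chain $C^\downarrow\to\cdots\to C\to\cdots\to C^\uparrow$ with $C^\downarrow$ adapted to $\uth^\downarrow$ and $C^\uparrow$ adapted to $\uth^\uparrow$.

(2) The minimal length of a chamber is $l(\uth^\uparrow)$, and the maximal length is $l(\uth^\downarrow)$.

(3) If $C$ has minimal length, then $C\approx C^\uparrow$. If $C$ has maximal length, then $C\approx C^\downarrow$.

(4) If $\s$ is elliptic, the chambers of minimal length form one cyclic shift class, and so do the chambers of maximal length.
\end{theorem}

\begin{proof}
The maps $2+\s$ and $2+\s^{-1}$ are invertible. Their product $A=5+2(\s+\s^{-1})$ acts on $V_\theta$ by the scalar $a_\theta=5+4\cos\theta$. This scalar is positive and strictly decreasing in $\theta$.

The open set $C$ is not covered by countably many proper subspaces. So there is $v\in C$ such that every component $v_\theta\in V_\theta$ of $v$ is regular, and no vector $A^kv$ or $(2+\s)A^kv$ with $k\in\BZ$ lies on a hyperplane of $\CA$. Let $C_{2k}$ and $C_{2k+1}$ be the chambers containing these two vectors. For any vector $u$, the vector $(2+\s^{\pm1})u$ is a positive combination of $u$ and $\s^{\pm1}u$. Therefore
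\[
\cdots\to C_{-1}\to C_0=C\to C_1\to\cdots.
\]

Let $H=\ker\alpha\in\CA$. Then $\alpha(A^kv)=\sum_\theta a_\theta^k\,\alpha(v_\theta)$, and $\alpha(v_\theta)\ne0$ exactly when $V_\theta\not\subset H$. For $k\gg0$, the sign of the sum is that of the nonzero term with the smallest $\theta$. For $k\ll0$, it is that of the nonzero term with the largest $\theta$. By \S\ref{sec:adapted}\,(a), the chamber $C_{2k}$ is adapted to $\uth^\uparrow$ for $k\gg0$ and to $\uth^\downarrow$ for $k\ll0$. This proves (1).

Lemmas \ref{lem:step} and \ref{lem:length} now give $l(\uth^\uparrow)=l(C^\uparrow)\le l(C)\le l(C^\downarrow)=l(\uth^\downarrow)$, which proves (2). If $C$ has extremal length, then $l$ is constant along the corresponding half of the chain, and (3) follows from Lemma \ref{lem:step}.

If $\s$ is elliptic and $\theta_j=0$, then $\CA_j$ is empty, so an adapted chamber does not depend on $v_j$. Hence (4) follows from (3) and Proposition \ref{prop:connect}.
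\end{proof}

\section{Parabolic Deligne--Lusztig varieties}

\subsection{The arrangement of a Levi subgroup}\label{sec:levi}
Let $G,F,L$ be as in the introduction. Fix an $F$-stable maximal torus $T\subset L$, and let $\Phi\supset\Phi_L$ be the root systems of $G$ and $L$. There is a permutation $\alpha\mapsto\alpha'$ of $\Phi$ such that $F$ maps the root subgroup of $\alpha$ onto that of $\alpha'$, and $\alpha'\circ F$ is a positive multiple of $\alpha$. Some power of $F$ acts on $X_*(T)\otimes\BR$ by a positive scalar. So $F$ acts as $q\s$, where $q>1$ is real and $\s$ has finite order.

Let $V\subset X_*(T)\otimes\BR$ be the common kernel of the roots of $L$, equipped with a $\s$-invariant inner product. The roots vanishing on $V$ are exactly those of $L$. Let $\CA$ be the set of hyperplanes $\ker(\alpha|_V)$ for $\alpha\in\Phi\smallsetminus\Phi_L$. Let $m(H)$ be half the number of such roots with kernel $H$. We are then in the setting of \S\ref{sec:length}.

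For $v\in V$, let $P_v\supset T$ be the parabolic subgroup with roots $\{\alpha;\ \alpha(v)\ge0\}$. We have $F(P_v)=P_{\s v}$. The map $v\mapsto P_v$ identifies the set of chambers with $\CP(L)$, and we transfer the relations $\rightsquigarrow$ and $\approx$ to $\CP(L)$. The number of roots that are positive on $C$ and negative on $C'$ is $d(C,C')$. Hence

(a) {\it If $P\in\CP(L)$ corresponds to the chamber $C$, then $\dim Y_P=l(C)$.}

If $v\in V_0$ lies outside some $H\in\CA$, then $P_v$ is a proper $F$-stable parabolic subgroup containing $L$. Hence

(b) {\it If $L$ is elliptic, then $\s$ is elliptic.}

\subsection{Chains of cosets}\label{sec:chains}
Let $P_0,\dots,P_n$ be parabolic subgroups with a common Levi factor $M\supset T$ and unipotent radicals $U_0,\dots,U_n$. Set
\[
\CO(P_0,\dots,P_n)=\{(g_0U_0,\dots,g_nU_n);\ g_{j-1}^{-1}g_j\in U_{j-1}U_j\text{ for }1\le j\le n\}.
\]
The group $G$ acts diagonally on the left, and $M$ acts diagonally on the right. Intersections of the groups $U_j$ are smooth and are products of root subgroups. In particular, $\CO(P_0,P_1)\cong G/(U_0\cap U_1)$. We record two consequences.

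(a) {\it If $P_0$ and $P_1$ are opposite, then $\CO(P_0,P_1)\cong G$.}

(b) {\it The projection $\CO(P_0,\dots,P_n)\to\CO(P_0,\dots,P_{n-1})$ is affine.}

Indeed, this projection is a base change of $G/(U_{n-1}\cap U_n)\to G/U_{n-1}$, which is a bundle of affine spaces.

We say that $P_1$ lies \emph{between} $P_0$ and $P_2$ if $U_0\cap U_2\subset U_1$. Passing to opposite roots, this means that every root of $U_1$ is a root of $U_0$ or of $U_2$. For $M=L$ it is the relation $C_1\in[C_0,C_2]$ on the corresponding chambers.

\begin{lemma}\label{lem:between}
If $P_1$ lies between $P_0$ and $P_2$, then forgetting the middle coset defines an isomorphism $\CO(P_0,P_1,P_2)\cong\CO(P_0,P_2)$.
\end{lemma}

\begin{proof}
Projecting to the middle coset gives
\[
\CO(P_0,P_1,P_2)\cong G\times^{U_1}\bigl(U_1/(U_1\cap U_0)\times U_1/(U_1\cap U_2)\bigr).
\]
The group $U_1$ is the product of its root subgroups in any order, so $U_1=(U_1\cap U_0)(U_1\cap U_2)$. Thus $U_1$ acts transitively on the fibre. The stabilizer of the base point is $U_0\cap U_1\cap U_2=U_0\cap U_2$. Both varieties are therefore identified with $G/(U_0\cap U_2)$.
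\end{proof}

\subsection{Geometric cyclic shifts}
The following construction goes back to \cite{DL,BM,DM}. We include the proof for the varieties $Y_P$.

\begin{proposition}\label{prop:shift}
Let $P,P'\in\CP(L)$ with $P\rightsquigarrow P'$. Then there is a finite bijective morphism $Y_P\to Y_{P'}$ commuting with the actions of $G^F$ and $L^F$.
\end{proposition}

\begin{proof}
The map $F\colon G/U_P\to G/U_{F(P)}$ is finite and bijective, and
\[
Y_P=\{y\in G/U_P;\ (y,F(y))\in\CO(P,F(P))\}.
\]
The inverse image of $Y_{F(P)}$ is $Y_P$, so $F\colon Y_P\to Y_{F(P)}$ is also finite and bijective.

Since $P'$ lies between $P$ and $F(P)$, Lemma \ref{lem:between} gives a unique morphism $f\colon Y_P\to G/U_{P'}$ with $(y,f(y),F(y))\in\CO(P,P',F(P))$. By uniqueness, it commutes with $G^F$ and $L^F$. We have
\[
(f(y),F(y),F(f(y)))\in\CO(P',F(P),F(P')).
\]
As $F(P)$ lies between $P'$ and $F(P')$, this shows that $f(y)\in Y_{P'}$.

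We also have $P'\rightsquigarrow F(P)\rightsquigarrow F(P')$. The same construction gives morphisms $f'\colon Y_{P'}\to Y_{F(P)}$ and $f''\colon Y_{F(P)}\to Y_{F(P')}$. The last display shows that $f'f=F$, and likewise $f''f'=F$. So $f'$ is bijective, and hence so is $f$. Since $f'f$ is finite and $f'$ is separated, $f$ is finite.
\end{proof}

A finite bijective morphism of varieties over an algebraically closed field is a universal homeomorphism, so it induces an isomorphism on $R\Gamma_c$. By Chevalley's theorem, its source is affine if and only if its target is. We obtain the following.

\begin{corollary}\label{cor:shift}
Let $P\approx P'$. Then $Y_P$ is affine if and only if $Y_{P'}$ is affine, and $G^F$ acts freely on $Y_P$ if and only if it acts freely on $Y_{P'}$. Moreover, $R\Gamma_c(Y_P,\BZ_\ell)\cong R\Gamma_c(Y_{P'},\BZ_\ell)$ in the derived category of $(G^F,L^F)$-bimodules.
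\end{corollary}

\subsection{A single eigenspace}
Let $v\in V_\theta$ be regular and $Q=P_v$. The roots of the Levi factor $M\supset T$ of $Q$ are those vanishing on $V_\theta$. So $M$ is $F$-stable, and $Y_Q$ is defined.

\begin{proposition}\label{prop:one}
If $\theta=0$, then $Y_Q=G^F/U_Q^F$. If $\theta>0$, there is a $G^F$-equivariant affine morphism $Y_Q\to G$, where $G^F$ acts on $G$ by left translation. In both cases $Y_Q$ is affine.
\end{proposition}

\begin{proof}
If $\theta=0$, then $Q$ is $F$-stable, and the assertion follows from Lang's theorem.

Let $\theta>0$. For any $n\ge0$, the map $y\mapsto(y,F(y),\dots,F^{n+1}(y))$ identifies $Y_Q$ with the closed subvariety of
\[
Z_n=\CO(Q,F(Q),\dots,F^{n+1}(Q))
\]
on which each coordinate after the first is the image under $F$ of the preceding one. It suffices to find $n$ and a $G$-equivariant affine morphism $Z_n\to G$. If $\theta=\pi$, then $F(Q)$ is opposite to $Q$, and $Z_0\cong G$.

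Let $0<\theta<\pi$. Whenever $e^{it}v$ is regular, put $Q_t=P_{e^{it}v}\in\CP(M)$. Then $F^k(Q)=Q_{k\theta}$, and $Q_\pi$ is opposite to $Q_0=Q$. If $a\le b\le c\le a+\pi$, then $Q_b$ lies between $Q_a$ and $Q_c$. Choose $n$ with $n\theta<\pi\le(n+1)\theta$. Repeated use of Lemma \ref{lem:between} gives
\[
Z_n\cong\CO(Q_0,Q_\theta,\dots,Q_{n\theta},Q_\pi,Q_{(n+1)\theta})\cong\CO(Q_0,Q_\pi,Q_{(n+1)\theta}).
\]
By \S\ref{sec:chains}\,(a) and (b), the last variety is affine over $\CO(Q_0,Q_\pi)\cong G$.
\end{proof}

\subsection{Adapted parabolic subgroups}\label{sec:tower}
We use the transitivity of Deligne--Lusztig varieties (see \cite{Lu} and \cite[Chapter 7]{CE}). Let $L\subset M$ be $F$-stable Levi subgroups, and let $P\in\CP(L)$ be contained in $Q\in\CP(M)$. Then multiplication induces a $(G^F,L^F)$-equivariant isomorphism
\[
Y_Q^G\times^{M^F}Y_{P\cap M}^M\cong Y_P^G.
\]
Here $\times^{M^F}$ denotes the quotient of the product by $M^F$, which acts freely on the first factor.

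Let $P$ correspond to a chamber $C(v_1,\dots,v_r)$ adapted to $\uth$. Let $M_j\supset T$ be the Levi subgroup whose roots are those vanishing on $V_{\theta_1}\oplus\dots\oplus V_{\theta_j}$. Then
\[
G=M_0\supset M_1\supset\dots\supset M_r=L
\]
is a chain of $F$-stable Levi subgroups that depends only on $\uth$. The group $Q_j=P_{v_j}\cap M_{j-1}$ is a parabolic subgroup of $M_{j-1}$ with Levi factor $M_j$. It contains $P\cap M_{j-1}$, by \S\ref{sec:adapted}\,(a). Transitivity gives
\[\tag{a}
Y_P\cong Y_{Q_1}^{M_0}\times^{M_1^F}Y_{Q_2}^{M_1}\times^{M_2^F}\cdots\times^{M_{r-1}^F}Y_{Q_r}^{M_{r-1}}.
\]
The vector $v_j$ remains regular for the arrangement of $L$ in $M_{j-1}$. So Proposition \ref{prop:one} applies to each factor.

\subsection{The main theorems}
We now prove the statements of the introduction.

\begin{theorem}\label{thm:affine}
Let $P\in\CP(L)$ be minimizing (resp.\ maximizing), and let $(M_j)$ be the chain attached to $\uth^\uparrow$ (resp.\ $\uth^\downarrow$). Then $Y_P$ is affine, of dimension
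\[
\sum_{j=1}^r\frac{\theta_j}{2\pi}\,(\dim M_{j-1}-\dim M_j).
\]
If $L$ is elliptic, then $G^F$ acts freely on $Y_P$.
\end{theorem}

\begin{proof}
We have $2m(\CA_j)=\dim M_{j-1}-\dim M_j$. So the dimension formula follows from Theorem \ref{thm:arr}\,(2) and \S\ref{sec:levi}\,(a).

By Theorem \ref{thm:arr}\,(3) and Corollary \ref{cor:shift}, we may assume that $P$ corresponds to an adapted chamber. Every factor in \S\ref{sec:tower}\,(a) is affine by Proposition \ref{prop:one}. Thus $Y_P$ is the quotient of an affine variety by a finite group, and so it is affine.

Suppose that $L$ is elliptic. If $\theta_j=0$, then $M_j=M_{j-1}$ by \S\ref{sec:levi}\,(b), and the $j$-th factor is $M_{j-1}^F$. Together with Proposition \ref{prop:one}, this shows that $M_{j-1}^F$ acts freely on the $j$-th factor for every $j$. Let $g_0\in G^F$ fix the class of $(y_1,\dots,y_r)$. Then there are $g_j\in M_j^F$, with $g_r=1$, such that $g_{j-1}y_j=y_jg_j$ for all $j$. Descending induction on $j$ gives $g_0=1$.
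\end{proof}

\begin{theorem}\label{thm:indep}
Let $P,P'\in\CP(L)$ be both minimizing or both maximizing, and let $\ell\ne p$ be a prime. Then
\[
R\Gamma_c(Y_P,\BZ_\ell)\cong R\Gamma_c(Y_{P'},\BZ_\ell)
\]
in the derived category of $(\BZ_\ell G^F,\BZ_\ell L^F)$-bimodules. If $L$ is elliptic, then $Y_P$ and $Y_{P'}$ are joined by a chain of equivariant universal homeomorphisms.
\end{theorem}

\begin{proof}
The last assertion follows from \S\ref{sec:levi}\,(b), Theorem \ref{thm:arr}\,(4) and Proposition \ref{prop:shift}.

In general, we apply Theorem \ref{thm:arr}\,(3), Proposition \ref{prop:connect} and Corollary \ref{cor:shift}. We may thus assume that $P$ and $P'$ are adapted to the same ordering, and that their defining vectors agree whenever $\theta_j\neq0$. The two decompositions \S\ref{sec:tower}\,(a) then differ at most in the factor with $\theta_j=0$. This factor is $M_{j-1}^F/U_{Q_j}^F$ for $P$ and $M_{j-1}^F/U_{Q'_j}^F$ for $P'$. Here $Q_j$ and $Q'_j$ are $F$-stable parabolic subgroups of $M_{j-1}$ with the same Levi factor $M_j$.

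By \cite{DD,HL}, the permutation modules on these two sets are isomorphic as $(M_{j-1}^F,M_j^F)$-bimodules over any commutative ring in which $p$ is invertible. It remains to apply the K\"unneth formula
\[
R\Gamma_c(Y\times^\Gamma Y',\BZ_\ell)\cong R\Gamma_c(Y,\BZ_\ell)\otimes^{\mathbb L}_{\BZ_\ell\Gamma}R\Gamma_c(Y',\BZ_\ell),
\]
which holds for a finite group $\Gamma$ acting freely on $Y$ and is compatible with commuting group actions.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{A special case}
For some Levi subgroups, the theorems apply to every parabolic subgroup.

\begin{corollary}
Let $V_G=\bigcap_{H\in\CA}H$. Suppose that all eigenvalues of $\s$ on $V/V_G$ have the same order $d\in\{1,2,3,4,6\}$. Then $Y_P$ is affine for every $P\in\CP(L)$, and $R\Gamma_c(Y_P,\BZ_\ell)$ is independent of $P$.
\end{corollary}

\begin{proof}
For these $d$, there is only one $\theta\in[0,\pi]$ such that $e^{i\theta}$ has order $d$. All the other $V_{\theta'}$ lie in $V_G$. Hence $l(\uth^\uparrow)=l(\uth^\downarrow)=\frac\theta\pi m(\CA)$, and every $P$ is minimizing.
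\end{proof}

\subsection{Normalizers in Coxeter groups}\label{sec:cox}
Let $(W,S)$ be a finite Coxeter system with length function $l_W$, and $\d$ an automorphism of $W$ preserving $S$. For $K\subset S$, let ${}^KW$ be the set of minimal representatives of $W_K\backslash W$. Consider pairs $(w,K)$ with $w\in{}^KW$ and $w\d(K)w^{-1}=K$. These are called combinatorial pieces in \cite{He23}. The \emph{conjugates} of $(w,K)$ are the pairs
\[
(w',K')=(x^{-1}w\d(x),\,x^{-1}Kx),\qquad x\in{}^KW,\quad x^{-1}Kx\subset S.
\]
The length of $(w',K')$ is $l_W(w')$. We write $(w,K)\to(w',K')$ if $x$ can be chosen so that
\[
l_W(w)=l_W(x)+l_W(x^{-1}w)\quad\text{or}\quad l_W(w)=l_W(w\d(x))+l_W(x).
\]
The steps that preserve length generate the cyclic shift relation of \cite{He23}.

Let $V_K$ be the fixed space of $W_K$ in the reflection representation.

\begin{corollary}\label{cor:cox}
Let $(w,K)$ be a combinatorial piece.

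(1) There is a chain $(w,K)\to\cdots\to(w',K')$ ending at a conjugate of minimal length.

(2) If $w\d$ fixes no nonzero vector of $V_K$, then the conjugates of minimal length form one cyclic shift class, and so do those of maximal length.

(3) Suppose that $W$ is the Weyl group of $G$ and that $\d$ is induced by $F$. If $(w,K)$ has minimal or maximal length among its conjugates, then $X(w)$ is affine.
\end{corollary}

\begin{proof}
Take $V=V_K$ and $\s=w\d$. Let $\CA$ consist of the traces on $V_K$ of the reflecting hyperplanes not containing $V_K$, and let $m(H)$ be the number of reflecting hyperplanes with trace $H$. Let $D$ be the fundamental chamber of $W$.

Each chamber of $\CA$ is a face of a unique $xD$ on which the positive roots of $W_K$ are positive. The elements $x$ so obtained are exactly the $x\in{}^KW$ with $x^{-1}Kx\subset S$. Write $C_x$ for the chamber attached to $x$. The reflecting hyperplanes of $W_K$ do not separate any two of these $xD$, so $d(C_x,C_y)=l_W(x^{-1}y)$. Also $\s C_x=C_{w\d(x)}$. Hence $l(C_x)=l_W(x^{-1}w\d(x))$, and a step $C_x\to C_y$ gives a step between the corresponding conjugates. Now (1) and (2) follow from Theorem \ref{thm:arr}.

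For (3), choose a Borel subgroup $B$ containing an $F$-stable maximal torus $T$, such that $(B,F(B))$ has relative position $w$. Let $P\supset B$ be the parabolic subgroup of type $K$ and $L\supset T$ its Levi factor. Since $(w,K)$ is a combinatorial piece, both $L$ and $B\cap L$ are $F$-stable. The arrangement of \S\ref{sec:levi} is the one just described, so $Y_P$ is affine by Theorem \ref{thm:affine}. Transitivity gives $Y_B\cong Y_P/U_{B\cap L}^F$. Thus $X(w)=Y_B/T^F$ is affine.
\end{proof}

For $K=\emptyset$, the minimal case of (3) is the theorem of \cite{He08,BR}. The next example lies outside that case.

\begin{example}\label{eg:sp}
Let $G=\mathrm{Sp}_8$ over $\mathbb F_q$, and let $L$ be the elliptic Levi subgroup with $L^F\cong\mathrm{GU}_2(q)\times\mathrm{GU}_1(q^2)$. Then $V=V_{\pi/2}\oplus V_\pi$, with summands of dimensions $2$ and $1$. For the increasing ordering, $M_1\cong\mathrm{Sp}_4\times\mathbb G_m^2$. The minimal dimension of $Y_P$ is therefore
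\[
\tfrac14(36-12)+\tfrac12(12-6)=9.
\]
The corresponding elements $w$ are signed permutations of length $9$, with one positive and one negative $2$-cycle. Their conjugacy class in $W$ has minimal length $3$ and maximal length $13$. By Corollary \ref{cor:cox}, these varieties $X(w)$ are affine for every $q$.
\end{example}

\subsection{Affine arrangements}
The reduction to minimal length extends to affine arrangements. For the arrangement of an affine Weyl group, it is due to He and Nie \cite{HN14}.

Let $E$ be a Euclidean affine space with a locally finite set $\CA$ of affine hyperplanes. Let $\s$ be an isometry that preserves $\CA$ and has linear part of finite order, and let $m\colon\CA\to\BR_{>0}$ be $\s$-invariant. Define $l$ and $\to$ as in \S\ref{sec:length}. Lemma \ref{lem:step} holds with the same proof.

\begin{proposition}\label{prop:aff}
For every chamber $C$, there is a chain $C\to\cdots\to C'$ ending at a chamber of minimal length.
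\end{proposition}

\begin{proof}
Let $V_\theta$ be the spaces attached to the linear part of $\s$. There is an affine subspace $E_0$ with direction $V_0$ on which $\s$ acts as translation by some $\nu\in V_0$. Write a point of $E$ as $e+\sum_{\theta>0}v_\theta$, with $e\in E_0$ and $v_\theta\in V_\theta$. Let $\CA'$ be the finite set of hyperplanes containing $E_0$. It defines a linear arrangement in $\bigoplus_{\theta>0}V_\theta$.

Apply alternately the invertible affine maps $u\mapsto\frac23u+\frac13\s^{\pm1}u$. Their composite fixes $e$ and multiplies $v_\theta$ by $(5+4\cos\theta)/9<1$. Start from a point of $C$ such that all its iterates avoid $\CA$, its components $v_\theta$ are regular for $\CA'$, and $e$ lies on no hyperplane outside $\CA'$. As in the proof of Theorem \ref{thm:arr}, we obtain a chain $C\to\cdots\to C'$. Here $C'$ has $e$ in its closure and lies in a chamber of $\CA'$ adapted to the increasing ordering.

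It suffices to show that $l(C')$ does not depend on $C$. By Lemma \ref{lem:length}, the contribution of $\CA'$ does not. A hyperplane outside $\CA'$ separates $C'$ from $\s C'$ exactly when it separates $e$ from $e+\nu$. No hyperplane whose direction contains $\nu$ does so. Every other hyperplane meets the line $e+\BR\nu$ in one point, and $\s$ translates this point by $\nu$. So each $\langle\s\rangle$-orbit of such hyperplanes has exactly one member separating $e$ from $e+\nu$. This contribution is also independent of $C$.
\end{proof}

Taking for $E$ the fixed subspace of $W_K$ in the standard apartment, we conclude that Corollary \ref{cor:cox}\,(1) holds for affine Weyl groups whenever $W_K$ is finite.

\end{document}
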